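\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[a4paper,textwidth=15cm,textheight=23cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\thethm}{\thesubsection}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lat}{\operatorname{l}}
\newcommand{\C}{\mathbb{C}}

\title[Hopf algebras and intermediate skew fields of free fields]
{Finite dimensional Hopf algebras as Galois groups\\
and lattices of intermediate skew fields\\ of free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite dimensional Hopf algebra $H$, over any field, acts
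inner faithfully on a division algebra. This settles a problem recorded by
J.~Cuadra and P.~Etingof, which was open even for semisimple $H$. More
precisely, any inner faithful linear action of $H$ on a free algebra of rank
$d\geq 2$ extends to a Galois action on the free field. The intermediate skew
fields correspond to the left coideal subalgebras $B$ of $H$, and the one
attached to $B$ is itself a free field, of rank $1+(d-1)\dim B$. We also
extend Kharchenko's Galois correspondence for free algebras to all finite
dimensional Hopf algebras.

\medskip
\noindent\textsc{R\'esum\'e.}
Nous montrons que toute alg\`ebre de Hopf $H$ de dimension finie admet une
action galoisienne sur un corps libre. Les corps interm\'ediaires
correspondent aux sous-alg\`ebres co\"id\'eales de $H$ et sont tous libres.
Nous \'etendons aussi \`a $H$ la correspondance de Galois de Kharchenko pour
les alg\`ebres libres.
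\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Every finite dimensional Kac algebra acts outerly on a factor of type $II_1$,
and the factors which contain the fixed points are then classified by its
coideal subalgebras~\cite{ILP,NV}. In~\cite{DT}, M.-C.~David and
N.~M.~Thi\'ery turn this correspondence into an effective method. The
irreducibility of the inclusion moves every question about intermediate
factors into the finite dimensional algebra, where a coideal subalgebra is
read off the legs of the coproduct of its Jones projection.

In ring theory, skew fields are natural counterparts of factors, and there
the first step is already missing. J.~Cuadra and P.~Etingof point out
in~\cite[Introduction]{CE} that one does not know whether every finite
dimensional Hopf algebra, or even every semisimple one, acts inner faithfully
on a division algebra. Commutative fields are not enough: over an
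algebraically closed field of characteristic zero, a semisimple Hopf algebra
which acts inner faithfully on one of them is a group algebra~\cite{EW1}.
Actions have been constructed family by family, for duals and twists of group
algebras in~\cite{CE} (the general twist being due to J.~Zhang), and for
various pointed Hopf algebras in~\cite{EW2,EN}. Any Hopf algebra acts on a
free algebra, but the extension theorem of S.~Skryabin and
F.~Van~Oystaeyen~\cite{SV} requires a classical ring of quotients, which a
noncommutative free algebra does not have.

The purpose of this paper is to solve this problem, and to describe the
resulting extensions. We obtain an analogue of the correspondence above for the free field $D$,
the universal skew field of fractions of a free algebra $R$ of rank $d\geq2$.
Let $H$ be a finite dimensional Hopf algebra, over an arbitrary field $k$,
acting linearly and inner faithfully on $R$. We prove that the action extends
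to $D$ (Theorem~\ref{extension}) and that the inclusion $D^H\subset D$ is
irreducible. The smash product $D\#H$ is then analogous to the basic construction,
and the integral of $H$ to the Jones projection. It follows that the
extension is Hopf--Galois, and that $B\mapsto D^B$ is an antiisomorphism from
the lattice of left coideal subalgebras of $H$ onto that of intermediate skew
fields (Theorem~\ref{galois}).

We then determine these skew fields. Noether's problem for free fields asks
whether the invariants of a linear action form a free field again. For finite
groups of order invertible in $k$, positive answers were given by I.~Klep,
J.~E.~Pascoe, G.~Podlogar and J.~Vol\v{c}i\v{c} in the abelian
case~\cite{KPPV}, and then by H.~Derksen and J.~Vol\v{c}i\v{c}~\cite{DV}, with
a rank given by Schreier's formula. We show, with no assumption on $H$ or on
the characteristic, that $D^B$ is a free field of rank
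$$1+(d-1)\dim B$$
for every left coideal subalgebra $B$ (Theorem~\ref{free}).

Finally, we come back to the free algebra. V.~K.~Kharchenko proved that, for
a finite group $G$ of linear automorphisms, the free subalgebras between
$R^G$ and $R$ correspond to the subgroups of $G$~\cite{Kh}. V.~O.~Ferreira,
L.~S.~I.~Murakami and A.~Paques extended this to pointed Hopf
algebras~\cite{FMP}, which are also the setting of the outer Galois theory of
prime rings in~\cite{MY}. We obtain the correspondence for all finite
dimensional Hopf algebras (Theorem~\ref{kharchenko}).

In Section~\ref{section.prelim}, we fix the notations and collect the results
on free fields that we use.

In Section~\ref{section.extension}, we construct the action on $D$. In
Section~\ref{section.galois}, we prove irreducibility and the Galois
correspondence, which answers the question of Cuadra and Etingof.

In Section~\ref{section.free}, we prove that the intermediate skew fields are
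free. Section~\ref{section.algebra}, which does not depend on
Section~\ref{section.free}, deals with the free algebra.

In Section~\ref{section.examples}, we give examples, starting with some of
the lattices computed in~\cite{DT}.

\section{Linear actions and free fields}
\label{section.prelim}

This section contains standard material, together with a lemma on generating
sets of free fields. Algebras, skew subfields and tensor products are taken
over a fixed field $k$, and subalgebras contain $1$.

\subsection{Hopf algebras and coideal subalgebras}
\label{hopf}

Let $H$ be a finite dimensional Hopf algebra, with coproduct
$\Delta(h)=h_{(1)}\otimes h_{(2)}$, counit $\varepsilon$ and antipode $S$. We
use the following classical facts (see~\cite{Mo}).
\begin{itemize}
\item The antipode is bijective, and the left integrals of $H$ form a line
$k\Lambda$.
\item The algebra $H$ is Frobenius, so each one-sided ideal is the
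annihilator of its annihilator.
\item If $C$ is a finite dimensional left module (resp.\ comodule), then
$C\otimes H\cong H^{\dim C}$ as a left module (resp.\ comodule).
\end{itemize}

If $T$ is a left $H$-module algebra, the smash product $T\#H$ is $T\otimes H$
with the rule $hx=(h_{(1)}\cdot x)h_{(2)}$, and $T$ is a left $T\#H$-module.
The multiplication $H\otimes T\to T\#H$ is bijective as well, its inverse
being given by
\begin{equation}
\label{eq.swap}
xh=h_{(2)}\,\bigl(S^{-1}(h_{(1)})\cdot x\bigr).
\end{equation}
The elements of $T^H$ commute with those of $H$ in $T\#H$.

A \emph{coideal subalgebra} is a subalgebra $B$ of $H$ such that
$\Delta(B)\subset H\otimes B$. They form a lattice $\lat(H)$. For
$B\in\lat(H)$, the subspace $T\#B=T\otimes B$ is a subalgebra of $T\#H$. We
set $T^B=\{y\in T\mid b\cdot y=\varepsilon(b)y\text{ for all }b\in B\}$. Then
\begin{equation}
\label{eq.linear}
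b\cdot(xy)=(b\cdot x)\,y\qquad(b\in B,\ x\in T,\ y\in T^B),
\end{equation}
and in particular $T^B$ is a subalgebra.

\subsection{Linear actions}
\label{linear}

Let $V$ be a left $H$-module of finite dimension $d$. The free algebra
$R=\bigoplus_{n\geq0}V^{\otimes n}$ is a graded $H$-module algebra. For a
subspace $J$ of $R$, we write $J_{\leq n}$ for the set of its elements of
degree at most $n$.

A module is \emph{inner faithful} if no nonzero Hopf ideal annihilates it.
The annihilator of $R$ in $H$ is a bi-ideal, hence a Hopf ideal since $H$ is
finite dimensional (see~\cite{EW2}). Thus, if $V$ is inner faithful, $R$ is a
faithful $H$-module. An inner faithful module with $d\geq2$ always exists,
for example $H\oplus k$.

\subsection{The free field}
\label{freefield}

An $n\times n$ matrix over $R$ is \emph{full} if it is not the product of an
$n\times(n-1)$ matrix by an $(n-1)\times n$ matrix. A square matrix with an
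invertible image over some skew field is clearly full. We refer
to~\cite{Co1,Co2} for the following results.
\begin{enumerate}
\item[(F1)] The algebra obtained from $R$ by inverting universally all the
full matrices is a skew field $D$, the \emph{free field of rank $d$}. It
contains $R$ and is generated by $R$ as a skew field.
\item[(F2)] Any square matrix over $R$ can be turned into a \emph{linear}
one, that is, one with entries in $R_{\leq1}$, by adding an identity block
and multiplying on both sides by matrices invertible over $R$. A linear
$n\times n$ matrix fails to be full if and only if, after multiplication on
both sides by suitable invertible matrices over $k$, it has a $p\times q$
block of zeros with $p+q>n$ (see also~\cite{CR}).
\item[(F3)] Let $\Gamma$ be the free group on a basis of $V$, with a
bi-invariant total order. The inclusion of $R$ in the skew field
$k((\Gamma))$ of Malcev--Neumann series extends to $D$~\cite{Le}.
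\item[(F4)] A full matrix becomes invertible when the generators are replaced
by suitable square matrices over the algebraic closure $\bar k$. This is the
specialization lemma over $\bar k$; the matrix is still full over $\bar k$,
being invertible over $\bar k((\Gamma))$.
\item[(F5)] In a free algebra of any rank, two principal right ideals with
nonzero intersection have a principal sum. A graded left ideal of $R$ is free
on any minimal set of homogeneous generators.
\end{enumerate}

We shall need one consequence of (F3).

\begin{lem}
If $Q$ is a finite dimensional division algebra and $F$ a skew subfield of
$D$, then $Q\otimes F$ is a skew field.
\end{lem}
\begin{proof}
It embeds in $Q\otimes k((\Gamma))=Q((\Gamma))$, so it is a domain, and it is
finite dimensional over $F$.
\end{proof}

\subsection{Generating sets of a free field}
\label{hopfian}

\begin{lem}
Let $L$ be the free field on $t_1,\dots,t_m$. If $y_1,\dots,y_m$ generate $L$
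as a skew field, then $W(y_1,\dots,y_m)$ is invertible for every full matrix
$W$ over the free algebra of rank $m$.
\end{lem}
\begin{proof}
Suppose that $W(y)v=0$, where $v$ is a column over $L$ with one entry equal
to $1$. By assumption, there is a finite sequence in $L$ which starts with
the $y_i$ and contains the $t_i$, and in which every further term is a
scalar, a sum or a product of two earlier terms, or the inverse of an earlier
term.

By (F1), $L$ is the direct limit of the algebras $T_M$ obtained from
$k\langle t_1,\dots,t_m\rangle$ by inverting a single full matrix $M$. Choose
$M$ so that the sequence and the column $v$ lift to $T_M$, together with the
finitely many identities just listed. We keep the same names for the lifts.

By (F4), and taking direct sums, there is an $n$ for which the two open
subsets of $M_n(\bar k)^m$ defined by $\det M(X)\neq0$ and $\det W(X)\neq0$
are both nonempty. Call the first one $\Omega$. Each $X\in\Omega$ defines a
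homomorphism $T_M\to M_n(\bar k)$, and $X\mapsto y(X)$ is a morphism of
varieties from $\Omega$ to $M_n(\bar k)^m$. It is injective, because the
sequence computes $X$ from $y(X)$. Its source and target have the same
dimension, so its image is dense. Hence $W(y(X))$ is invertible for some
$X\in\Omega$. This contradicts $W(y(X))v(X)=0$ and $v(X)\neq0$.
\end{proof}

\section{The action of $H$ on the free field}
\label{section.extension}

In this section, we extend the action from $R$ to $D$. For a group this is
immediate, since automorphisms preserve full matrices. In general the action
is encoded by a homomorphism from $R$ to a matrix ring over $R$, and such a
homomorphism need not preserve fullness a priori.

\subsection{The extension theorem}
\label{extension}

\begin{thm}
The action of $H$ on $R$ extends uniquely to an $H$-module algebra structure
on $D$.
\end{thm}

The proof rests on an extremal argument: an obstruction of maximal size
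remains of maximal size after tensoring by a comodule. A principle of this
kind underlies Skryabin's projectivity theorem~\cite{Sk}.

\subsection{Pencils and their slopes}
\label{pencil}

A \emph{pencil} $X$ consists of two finite dimensional vector spaces $X_0$,
$X_1$ and a linear map $f\colon X_0\to R_{\leq1}\otimes X_1$. Pencils form an
abelian category, that of the representations of a Kronecker quiver. The
\emph{slope} of a nonzero pencil is
$$\mu(X)=\frac{\dim X_0}{\dim X_0+\dim X_1}\,,$$
and we let $\mu_{\max}(X)$ be the largest slope of a nonzero subpencil of
$X$. The slope of an extension is a weighted mean of the slopes of its two
ends. It follows that $\mu_{\max}(X^p)=\mu_{\max}(X)$ for $p\geq1$.

A linear square matrix $(u_{pq})$ defines a pencil by
$f(e_p)=\sum_q u_{pq}\otimes e_q$. By (F2), the matrix is full if and only if
this pencil satisfies $\mu_{\max}\leq1/2$.

Let $C$ be a finite dimensional left $H$-comodule, with coaction
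$c\mapsto c_{(-1)}\otimes c_{(0)}$. We define a pencil $C\otimes X$, on the
spaces $C\otimes X_0$ and $C\otimes X_1$, by
$$c\otimes x\longmapsto\sum_j (c_{(-1)}\cdot u_j)\otimes(c_{(0)}\otimes x_j),
\qquad\text{where } f(x)=\sum_j u_j\otimes x_j.$$
This construction is functorial and exact in $C$ and in $X$. It satisfies
$k\otimes X=X$ and $C\otimes(C'\otimes X)=(C\otimes C')\otimes X$, and it
preserves the slope when $C\neq0$.

Let $C^\vee$ be the dual comodule for which the evaluation
$C^\vee\otimes C\to k$ and the coevaluation $k\to C\otimes C^\vee$ are
colinear. These two maps give an adjunction
\begin{equation}
\label{eq.adjunction}
\Hom(Y,C\otimes X)\cong\Hom(C^\vee\otimes Y,X).
\end{equation}

\begin{lem}
For every nonzero pencil $X$, one has
$\mu_{\max}(H\otimes X)\leq\mu_{\max}(X)$.
\end{lem}
\begin{proof}
Let $Y$ be a nonzero subpencil of $H\otimes X$ of slope
$\mu=\mu_{\max}(H\otimes X)$. The pencil $Z=H^\vee\otimes Y$ has slope $\mu$,
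and it embeds in
$$(H^\vee\otimes H)\otimes X\cong(H\otimes X)^{\dim H}.$$
So its nonzero subpencils have slope at most $\mu$, and therefore its nonzero
quotients have slope at least $\mu$. By~\eqref{eq.adjunction}, the inclusion
of $Y$ gives a nonzero morphism $Z\to X$. Its image is a subpencil of $X$ of
slope at least $\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{extension}}

\begin{proof}
Consider the algebra homomorphism $\tau$ from $R$ to the convolution algebra
$\Hom(H,D)$ given by $\tau(x)(h)=h\cdot x$. We claim that it inverts every
full matrix $M$. By (F1) and (F2), we may assume that $M=(u_{pq})$ is linear.
Let $X$ be its pencil.

Take a basis $(c_i)$ of $H$ and write $\Delta(c_i)=\sum_j h_{ij}\otimes c_j$.
The $h_{ij}$ span $H$ and satisfy $\Delta(h_{ij})=\sum_l h_{il}\otimes
h_{lj}$. Hence $\xi\mapsto(\xi(h_{ij}))$ embeds the algebra $\Hom(H,D)$ in
$M_{\dim H}(D)$. Under this embedding, $\tau(M)$ becomes the linear matrix
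$(h_{ij}\cdot u_{pq})$, whose pencil is $H\otimes X$. By Lemma~\ref{pencil},
this matrix is full, so it is invertible over $D$. Thus $\tau(M)$ is not a
zero divisor. Matrix rings over $\Hom(H,D)$ are finite dimensional over $D$,
so $\tau(M)$ is invertible, as claimed.

By (F1), $\tau$ extends uniquely to $D$. For $x\in D$, set
$h\cdot x=\tau(x)(h)$. Then $h\cdot(xy)=(h_{(1)}\cdot x)(h_{(2)}\cdot y)$ and
$h\cdot1=\varepsilon(h)$. The expressions $g\cdot(h\cdot x)$ and
$(gh)\cdot x$ define two algebra homomorphisms from $D$ to
$\Hom(H\otimes H,D)$. They agree on $R$, so they are equal by (F1). The
identity $1\cdot x=x$ is obtained in the same way.
\end{proof}

\section{The lattice of intermediate skew fields}
\label{section.galois}

\emph{From now on, $V$ is inner faithful and $d\geq2$.} We set $A=R^H$. In
this section, we prove that the commutant of $A$ in $D$ is trivial. As for
factors, this brings the study of the intermediate objects back inside $H$.
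Dimensions over a skew subfield of invariants are always right dimensions.

\subsection{Growth of the invariants}
\label{growth}

\begin{lem}
There is a constant $c>0$ such that $\dim A_{\leq n}\geq c\,d^n$ for all large
$n$.
\end{lem}
\begin{proof}
By~\ref{linear}, some $R_{\leq r}$ is a faithful $H$-module, so $H$ embeds in
$(R_{\leq r})^p$ for some $p$. Then $V^{\otimes j}\otimes H$ embeds in
$(R_{\leq r+j})^p$. This module is free of rank $d^j$, so its invariants have
dimension $d^j$. Hence $p\dim A_{\leq r+j}\geq d^j$.
\end{proof}

\subsection{Irreducibility}
\label{irreducible}

\begin{prop}
An element of $D$ which commutes with $A$ belongs to $k$.
\end{prop}
\begin{proof}
We work in $k((\Gamma))$. The \emph{initial monomial} of a nonzero series,
that is, the least element of its support, is multiplicative. By
Lemma~\ref{growth}, some homogeneous component of $A$ has dimension at least
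$2$. It contains two elements with distinct initial monomials $u$ and $v$.
These are distinct positive words of the same length, so they do not lie in a
common cyclic subgroup of $\Gamma$.

Let $z\neq0$ commute with $A$. Its initial monomial commutes with $u$ and
$v$. The centralizer of a nontrivial element of $\Gamma$ is cyclic, so this
monomial is $1$. Let $\lambda$ be its coefficient. Then $z-\lambda$ commutes
with $A$ and does not have $1$ in its support, so it is zero.
\end{proof}

\begin{cor}
A left $D$-subspace of $D\#H$ which is stable under right multiplication by
$A$ is of the form $D\otimes C$, for some subspace $C$ of $H$.
\end{cor}
\begin{proof}
Use a basis of $H$ as a left $D$-basis of $D\#H$. Since $A$ commutes with
$H$, right multiplication by $a\in A$ multiplies every coordinate on the
right by $a$. Let $w$ be a vector of the reduced echelon basis of the
subspace. Then $wa-aw$ lies in the subspace and all its pivot coordinates
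vanish, so it is zero. By the proposition, the coordinates of $w$ are in $k$.
\end{proof}

\subsection{The Galois correspondence}
\label{galois}

We recall the Jacobson--Bourbaki theorem (see~\cite{Co1,Ja}). The map
$E\mapsto\End(D_E)$ is an order reversing bijection from the skew subfields
$E$ of $D$ with $[D:E]$ finite onto the rings of $k$-linear operators on $D$
which contain the left multiplications and have finite left dimension over
$D$. This dimension is $[D:E]$. The skew field $E$ is recovered as the set of
elements whose right multiplication commutes with the ring.

\begin{thm}
The map $B\mapsto D^B$ is an antiisomorphism from $\lat(H)$ onto the lattice
of skew fields between $D^H$ and $D$. For every $B\in\lat(H)$,
$$D\#B=\End(D_{D^B})\qquad\text{and}\qquad[D:D^B]=\dim B.$$
\end{thm}
\begin{proof}
The annihilator of the $D\#H$-module $D$ is an ideal. By
Corollary~\ref{irreducible}, it is of the form $D\otimes C$, and $C=0$ since
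$H$ acts faithfully. So $D\#H$ is a ring of operators on $D$.
By~\eqref{eq.linear}, and by evaluation at $1$, the right multiplications
which commute with $D\#B$ are exactly those by elements of $D^B$. The two
formulas follow from the Jacobson--Bourbaki theorem.

It remains to check that every ring $T$ with $D\subset T\subset D\#H$ is of
the form $D\#B$. By Corollary~\ref{irreducible}, $T=D\otimes B$, where
$B=T\cap H$ is a subalgebra. For $b\in B$ and $x\in D$, the product
$bx=(b_{(1)}\cdot x)b_{(2)}$ belongs to $D\otimes B$. Since $H$ acts
faithfully, the image of $\Delta(b)$ in $H\otimes(H/B)$ is zero. Thus
$B\in\lat(H)$.
\end{proof}

For $B=H$, the two formulas say that $D^H\subset D$ is an $H^*$-Galois
extension~\cite[Theorem~8.3.3]{Mo}. In view of~\ref{linear}, this answers the
question of~\cite{CE}.

\begin{cor}
Every finite dimensional Hopf algebra, over any field, acts faithfully, hence
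inner faithfully, on a division algebra. The action can be chosen
Hopf--Galois.
\end{cor}

\section{Freeness of the intermediate skew fields}
\label{section.free}

In this section, we fix $B\in\lat(H)$, and we set $K=D^B$ and $\beta=\dim B$.

\subsection{The rank formula}
\label{free}

\begin{thm}
The skew field $D^B$ is a free field of rank $1+(d-1)\dim B$.
\end{thm}

We first describe $D$ as a $(B,K)$-bimodule. We deduce that $K$ is generated
by $1+(d-1)\beta$ elements, by a count modelled on Schreier's for subgroups
of free groups. We then complete these elements to a generating set of
$d\beta$ elements in a free field of rank $d\beta$, and conclude with
Lemma~\ref{hopfian}.

\subsection{Multiplicities and normal basis}
\label{normal}

By~\eqref{eq.linear}, $D$ is a $(B,K)$-bimodule.

\begin{lem}
For any finite dimensional left $B$-module $M$, the right $K$-space
$\Hom_B(M,D)$ has dimension $\dim M$.
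\end{lem}
\begin{proof}
By Theorem~\ref{galois}, $D\#B$ is a simple artinian ring with simple module
$D$. The induced module $(D\#B)\otimes_BM$ has dimension $\dim M$ over $D$,
so it is isomorphic to $D^{\dim M}$. Therefore
$\Hom_B(M,D)\cong\Hom_{D\#B}(D^{\dim M},D)\cong K^{\dim M}$.
\end{proof}

Let $\Sigma$ be a simple $B$-module and $Q=\End_B(\Sigma)$. If $F$ is a skew
subfield of $K$ and $W$ is a $(B,F)$-bimodule, then $\Hom_B(\Sigma,W)$ is a
right vector space over the skew field $Q\otimes F$ (Lemma~\ref{freefield}).
Evaluation identifies
\begin{equation}
\label{eq.socle}
\Hom_B(\Sigma,W)\otimes_Q\Sigma
\end{equation}
with the $\Sigma$-isotypic part of the $B$-socle of $W$. If this part is
nonzero, its dimension over $F$ is at least $\dim\Sigma$.

Let $P=B^*$, with the left action $(c\xi)(b)=\xi(bc)$. Then
$\Hom_B(M,P)\cong M^*$ for every $B$-module $M$. In particular, the
invariants of $P$ form the line $k\varepsilon$.

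\begin{prop}
There is an isomorphism of $(B,K)$-bimodules $D\cong P\otimes K$ which sends
$1$ to $\varepsilon\otimes1$.
\end{prop}
\begin{proof}
For each $\Sigma$, the spaces $\Hom_B(\Sigma,D)$ and
$\Hom_B(\Sigma,P\otimes K)$ both have dimension $\dim\Sigma$ over $K$, so
they are isomorphic over $Q\otimes K$. By~\eqref{eq.socle}, the $B$-socles of
$D$ and $P\otimes K$ are isomorphic bimodules.

Bimodule maps from any $W$ to $P\otimes K=\Hom(B,K)$ correspond to $K$-linear
forms on $W$. So $P\otimes K$ is an injective bimodule, and the isomorphism
of the socles extends to a bimodule map $D\to P\otimes K$. This map is
injective, because every nonzero $B$-submodule meets the socle. It is
bijective, because both sides have dimension $\beta$ over $K$.

The image of $1$ is a nonzero invariant $\varepsilon\otimes z$. It remains to
compose with the left multiplication by $z^{-1}$ on the factor $K$.
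\end{proof}

\subsection{Technical lemma}
\label{definition}

The next lemma says that each linear relation over $K$ costs at most one
generator.

\begin{lem}
Let $F$ be a skew subfield of $K$, and let $W$ be a $B$-stable right
$F$-subspace of $D$, of finite dimension $w$. Set $w'=\dim_K WK$. There is a
skew field $F'$ between $F$ and $K$, generated over $F$ by at most $w-w'$
elements, such that $\dim_{F'}WF'=w'$.
\end{lem}
\begin{proof}
We use induction on $w-w'$, the case $w=w'$ being trivial. If $w>w'$, the
kernel of the multiplication $W\otimes_FK\to D$ contains a simple $B$-module
$\Sigma$. Set $Q=\End_B(\Sigma)$, and let $(f_i)$ be a basis of
$\Hom_B(\Sigma,W)$ over $Q\otimes F$. It is also a basis of
$\Hom_B(\Sigma,W\otimes_FK)$ over $Q\otimes K$. By the choice of $\Sigma$,
the $f_i$ become linearly dependent over $Q\otimes K$ in $\Hom_B(\Sigma,D)$.

By Lemma~\ref{normal}, this last space has dimension $m=\dim\Sigma/\dim Q$
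over $Q\otimes K$. So, after renumbering, it contains a relation
$$f_{l+1}=f_1\lambda_1+\dots+f_l\lambda_l,
\qquad l\leq m,\quad\lambda_i\in Q\otimes K.$$
Expand the $\lambda_i$ on a $k$-basis of $Q$, and let $F_1$ be generated over
$F$ by their coordinates. There are at most $m\dim Q=\dim\Sigma$ of them.

Let $N$ be the kernel of $W\otimes_FF_1\to WF_1$. The relation above gives a
nonzero element of $\Hom_B(\Sigma,N)$. By~\eqref{eq.socle},
$\dim_{F_1}N\geq\dim\Sigma$, that is, $\dim_{F_1}WF_1\leq w-\dim\Sigma$. We
conclude by applying the induction hypothesis to $F_1$ and $WF_1$.
\end{proof}

\subsection{Generators of $K$}
\label{generators}

\begin{prop}
The skew field $K$ is generated by at most $1+(d-1)\beta$ elements.
\end{prop}
\begin{proof}
Set $w_j=\dim_K R_{\leq j}K$, so that $w_{-1}=0$, $w_0=1$ and
$w_j\leq\beta$. We construct skew fields
$k=F_0\subset F_1\subset\dots\subset K$ such that
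\begin{equation}
\label{eq.Fj}
\dim_{F_j}R_{\leq j}F_j=w_j .
\end{equation}
This equation means that an $F_j$-basis of $R_{\leq j}F_j$ remains free over
$K$. It therefore implies that $\dim_{F_j}R_{\leq j-1}F_j=w_{j-1}$.

Assume that $F_j$ is constructed, and let $Y$ be an $F_j$-complement of
$R_{\leq j-1}F_j$ in $R_{\leq j}F_j$. The space
$R_{\leq j+1}F_j=R_{\leq j}F_j+VY$ is $B$-stable, and its dimension over
$F_j$ is at most $w_j+d(w_j-w_{j-1})$. Lemma~\ref{definition} provides
$F_{j+1}$, generated over $F_j$ by at most
$$d(w_j-w_{j-1})-(w_{j+1}-w_j)$$
elements. Take $n$ such that $w_{n+1}=w_n$, and set $F=F_{n+1}$. Summing over
$j=0,\dots,n$, we find that $F$ is generated by at most $1+(d-1)w_n$
elements.

By~\eqref{eq.Fj}, the space $W=R_{\leq n}F$ is equal to $R_{\leq n+1}F$. So
the algebra $\{x\in D\mid xW\subset W\}$ contains $R$. It is a skew field,
since left multiplication by one of its nonzero elements is an injective,
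hence bijective, $F$-linear endomorphism of $W$. It is thus equal to $D$, and
$W=D$ because $1\in W$. Therefore $[D:F]=w_n=[D:K]$. This gives $F=K$ and
$w_n=\beta$.
\end{proof}

\subsection{The generic module}
\label{generic}

Since $B$ is a left coideal, $V\otimes P$ is a $B$-module. The space
$\Hom_B(V\otimes P,P)$ has dimension $d\beta$. Let
$\varphi_1,\dots,\varphi_{d\beta}$ be a basis, and write $\varphi_s(v)$ for
the operator $\xi\mapsto\varphi_s(v\otimes\xi)$ on $P$. The $B$-linearity of
$\varphi_s$ reads
\begin{equation}
\label{eq.covariant}
b\,\varphi_s(v)=\varphi_s(b_{(1)}\cdot v)\,b_{(2)}\qquad(b\in B,\ v\in V).
\end{equation}

We identify $D$ with $P\otimes K$ by Proposition~\ref{normal}. The
multiplication $V\otimes D\to D$ is a map of $(B,K)$-bimodules. So there are
elements $\kappa_s\in K$ such that left multiplication by $v\in V$ is the
operator $\sum_s\varphi_s(v)\otimes\kappa_s$.

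We now replace the $\kappa_s$ by indeterminates. Let $L$ be the free field on
$t_1,\dots,t_{d\beta}$, and define an algebra homomorphism
$$\alpha\colon R\to\End(P)\otimes L=\End\bigl((P\otimes L)_L\bigr),
\qquad\alpha(v)=\sum_s\varphi_s(v)\otimes t_s .$$

\begin{lem}
The homomorphism $\alpha$ extends to $D$. Together with the action of $B$ on
$P$, it makes $P\otimes L$ into a $(D\#B,L)$-bimodule.
\end{lem}
\begin{proof}
Let $M$ be a full $n\times n$ matrix over $R$. Then $\alpha(M)$ is a square
matrix over $k\langle t_1,\dots,t_{d\beta}\rangle$. The substitution
$t_s\mapsto\kappa_s$ turns it into the matrix over $K$ of the action of $M$
on $D^n$, which is invertible. So $\alpha(M)$ is full, hence invertible over
$L$, and $\alpha$ extends by (F1).

We have to check that $b\,\alpha(x)=\alpha(b_{(1)}\cdot x)\,b_{(2)}$ for
$b\in B$ and $x\in D$. Take a basis $(b_i)$ of $B$ and write
$\Delta(b_i)=\sum_j h_{ij}\otimes b_j$. Then $\rho(x)=(h_{ij}\cdot x)$
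defines an algebra homomorphism $D\to M_\beta(D)$. If $\mathbf b$ denotes the
column of the operators $b_i$, the required identity is
$\mathbf b\,\alpha(x)=\alpha(\rho(x))\,\mathbf b$. The set of $x$ satisfying
it is closed under sums, products and inverses. It contains $k$, and it
contains $V$ by~\eqref{eq.covariant}, so it is $D$.
\end{proof}

\begin{prop}
There is an embedding $\iota\colon K\to L$ such that $L$ is generated by
$\iota(K)$ and $\beta-1$ further elements.
\end{prop}
\begin{proof}
Since $D\#B$ is simple artinian, there is an injective $D\#B$-linear map
$\theta\colon D\to P\otimes L$. It sends $K$ into the invariants
$\varepsilon\otimes L$. After multiplying $\theta$ on the right by an element
of $L$, we may assume that $\theta(1)=\varepsilon\otimes1$. Define $\iota$ by
$\theta(\kappa)=\varepsilon\otimes\iota(\kappa)$. For $x\in D$ and
$\kappa\in K$,
$$\theta(x\kappa)=\alpha(x)\theta(\kappa)=\alpha(x)\theta(1)\iota(\kappa)
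=\theta(x)\iota(\kappa).$$
So $\iota$ is an algebra homomorphism, and $\theta$ induces a nonzero map of
$(D\#B,L)$-bimodules
$$g\colon P\otimes L=D\otimes_KL\longrightarrow P\otimes L .$$
The source is a simple bimodule, since $D\#B=\End(D_K)$. Both sides have
dimension $\beta$ over $L$, so $g$ is bijective.

Thus $g$ is an invertible element of $\End_B(P)\otimes L$ which fixes
$\varepsilon\otimes1$. The algebra $\End_B(P)$ has dimension $\beta$ and
preserves the line $k\varepsilon$. Let $\gamma_1,\dots,\gamma_{\beta-1}$ be a
basis of the annihilator of $\varepsilon$ in this algebra. Then
$g=\id\otimes1+\sum_i\gamma_i\otimes g_i$, with $g_i\in L$.

Let $L'$ be the skew field generated by $\iota(K)$ and the $g_i$. The
matrices $g$ and $g^{-1}$ have their entries in $L'$, and for all $v\in V$,
$$\sum_s\varphi_s(v)\otimes t_s
=g\Bigl(\sum_s\varphi_s(v)\otimes\iota(\kappa_s)\Bigr)g^{-1}.$$
Since the $\varphi_s$ are linearly independent, every $t_s$ belongs to $L'$.
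Hence $L'=L$.
\end{proof}

\subsection{Proof of Theorem~\ref{free}}

\begin{proof}
Set $r=1+(d-1)\beta$, and let $z_1,\dots,z_r$ generate $K$
(Proposition~\ref{generators}). By Proposition~\ref{generic}, the
$\iota(z_i)$ belong to a generating family of $L$ with $r+\beta-1=d\beta$
terms, and $d\beta$ is the rank of $L$.

Let $W$ be a full matrix over the free algebra of rank $r$. It remains full
over the free algebra of rank $d\beta$, of which the former is a retract. By
Lemma~\ref{hopfian}, $W(\iota(z_1),\dots,\iota(z_r))$ is invertible over $L$,
so $W(z_1,\dots,z_r)$ is invertible over $K$. By (F1), the $z_i$ define a
homomorphism from the free field of rank $r$ to $K$. It is injective, as is
any homomorphism of skew fields, and it is onto because the $z_i$ generate
$K$.
\end{proof}

\section{The lattice of intermediate free subalgebras}
\label{section.algebra}

In this section, we descend from $D$ to $R$. We call a subalgebra of $R$
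\emph{free} if it is isomorphic to a free algebra, of any rank. It is not
assumed to be graded.

\subsection{The Galois correspondence for the free algebra}
\label{kharchenko}

\begin{thm}
The map $B\mapsto R^B$ is an antiisomorphism from $\lat(H)$ onto the ordered
set of free subalgebras of $R$ which contain $R^H$.
\end{thm}

The plan is that of~\cite{Kh,FMP}. An intermediate subalgebra is compared
with an algebra of invariants up to multiplication by nonzero elements of
$A$, and freeness is then used to remove these factors. What is new is the
comparison, for which we use no hypothesis on the coradical of $H$. We obtain
it from Lemma~\ref{growth} and from the legs of $\Delta(\Lambda)$.

\subsection{Invariants in $(A,R)$-bimodules}
\label{meets}

\begin{lem}
Every nonzero $(A,R)$-subbimodule $J$ of $R$ contains a nonzero element of
$A$.
\end{lem}
\begin{proof}
Take $y\neq0$ in $J$, of degree $m$, with component $\bar y$ in that degree.
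The space $J'=\{x\in R\mid xy\in J\}$ contains both $J$ and $A$. Let $G_n$
(resp.\ $G'_n$) be the space of degree $n$ components of the elements of
$J_{\leq n}$ (resp.\ $J'_{\leq n}$).

Since $G_n\otimes V\subset G_{n+1}$, the sequence $\delta_n=d^{-n}\dim G_n$ is
nondecreasing. It is bounded by $1$, so it converges. Moreover, $G_{n+m}$
contains $G_n\otimes V^{\otimes m}+G'_n\otimes\bar y$, whose dimension is
$d^m\dim G_n+\dim(G'_n/G_n)$. Hence
$$\dim(G'_n/G_n)\leq d^{n+m}(\delta_{n+m}-\delta_n)=o(d^n).$$
Summing over the degrees, and using $d\geq2$, we get
$\dim J'_{\leq n}-\dim J_{\leq n}=o(d^n)$. If $J\cap A$ were zero, this would
give $\dim A_{\leq n}=o(d^n)$, in contradiction with Lemma~\ref{growth}.
\end{proof}

\subsection{Separation of independent elements}
\label{separation}

The next statement is a version of Martindale's independence lemma in which
only invariants are allowed on the left. We denote by $(e_i)$ the standard
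basis of $R^m$.

\begin{lem}
Let $x_1,\dots,x_m\in R$ be linearly independent over $k$, and let $M$ be the
$(A,R)$-subbimodule of $R^m$ generated by $x=(x_1,\dots,x_m)$. There is a
nonzero $a\in A$ such that $ae_i\in M$ for all $i$.
\end{lem}
\begin{proof}
For $m=1$, this is Lemma~\ref{meets}. Let $m>1$. By induction, there are a
nonzero $a\in A$ and elements $y_i\in R$ such that $w_i=ae_i+y_ie_m$ belongs
to $M$ for all $i<m$. Set $J=\{y\in R\mid ye_m\in M\}$.

Suppose that $J=0$. For $a'\in A$, the element $aa'w_i-w_ia'a$ of $M$ is a
multiple of $e_m$, so $aa'y_i=y_ia'a$. Taking $a'=1$ shows that $y_i$
commutes with $a$. The general case then shows that $a^{-1}y_i$ commutes with
$A$. By Proposition~\ref{irreducible}, $y_i=\lambda_ia$ with $\lambda_i\in k$.
But then
$$ax-\sum_{i<m}w_ix_i=a\Bigl(x_m-\sum_{i<m}\lambda_ix_i\Bigr)e_m$$
gives a nonzero element of $J$, a contradiction.

So $J\neq0$, and by Lemma~\ref{meets} it contains a nonzero $a_0\in A$. Then
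$M$ contains $a_0ae_m$, as well as $a_0w_i-a_0y_ie_m=a_0ae_i$ for $i<m$.
\end{proof}

\subsection{The legs of the coproduct of the integral}
\label{legs}

Let $U$ be any subalgebra of $R$ containing $A$, and let
$I=\{h\in H\mid h\cdot U=0\}$. This is a left ideal of $H$.

\begin{prop}
There are nonzero elements $a_1,a_2\in A$ such that $a_1y\in U$ and
$ya_2\in U$ for every $y\in R$ satisfying $I\cdot y=0$.
\end{prop}
\begin{proof}
Let $C$ be the right annihilator of $I$ in $H$, and let $T=C\cdot R$. For
$y\in R$, formula~\eqref{eq.swap} gives, in $R\#H$,
\begin{equation}
\label{eq.legs}
y\Lambda=\Lambda_{(2)}\bigl(S^{-1}(\Lambda_{(1)})\cdot y\bigr)
=\sum_{i=1}^m h_ix_i\,,
\end{equation}
where we choose the $x_i\in R$ linearly independent. Let $C_y$ be the right
ideal of $H$ generated by the $h_i$. For $h\in H$, we have
$\sum_i hh_ix_i=hy\Lambda=(h\cdot y)\Lambda$. So $hC_y=0$ if and only if
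$h\cdot y=0$. This has two consequences.

First, if $I\cdot y=0$, then $C_y\subset C$. Applying~\eqref{eq.legs} to the
module $R$, we get
\begin{equation}
\label{eq.inT}
y\,(\Lambda\cdot R)\subset T .
\end{equation}

Second, the right ideal $\sum_{u\in U}C_u$ has left annihilator $I$. Since
$H$ is Frobenius, it is equal to $C$. So $T$ is the sum of finitely many
spaces $C_u\cdot R$, with $u\neq0$ in $U$.

Fix such a $u$, and write $u\Lambda=\sum_ih_ix_i$ as in~\eqref{eq.legs}. Since
$\Lambda\cdot R\subset A$, the operators
$a\,u\Lambda\,x=\sum_ih_i\,(ax_ix)$, for $a\in A$ and $x\in R$, map $R$ into
$U$. By Lemma~\ref{separation}, their span contains all the $h_ia_u=a_uh_i$,
for some nonzero $a_u\in A$. Hence $a_u(C_u\cdot R)\subset U$. Both $U$ and
the spaces $C_u\cdot R$ are left $A$-modules, so the product $a$ of the
finitely many $a_u$ satisfies
\begin{equation}
\label{eq.inU}
aT\subset U .
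\end{equation}

We may apply the same argument to the free algebra $R^{\mathrm{op}}$, on
which $H^{\mathrm{cop}}$ acts linearly and faithfully. The sets $A$, $I$,
$C$, $T$ and the integral $\Lambda$ are unchanged. We obtain
$(\Lambda\cdot R)\,y\subset T$ whenever $I\cdot y=0$, and $Ta'\subset U$ for
some nonzero $a'\in A$. Since $R$ is faithful, $\Lambda\cdot R$ contains some
$a_0\neq0$. In view of~\eqref{eq.inT} and~\eqref{eq.inU}, we can take
$a_1=aa_0$ and $a_2=a_0a'$.
\end{proof}

\subsection{Proof of Theorem~\ref{kharchenko}}

\begin{proof}
\emph{The algebra $R^B$ is free.} This is the classical argument
(see~\cite{Kh,FMP}). The algebra $R^B$ is graded. Consider the left ideal of
$R$ generated by its homogeneous elements of positive degree, and choose
among them a minimal generating set $Y$. By (F5), each of these elements can
be written uniquely as $\sum_{y\in Y}x_yy$, with $x_y\in R$.
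By~\eqref{eq.linear} and uniqueness, the $x_y$ belong to $R^B$. Thus
$R^B=k\oplus\bigoplus_{y\in Y}R^By$, and by induction on the degree the
monomials in $Y$ form a basis of $R^B$.

\emph{The map is an order embedding.} If $B'\subset B$, then clearly
$R^B\subset R^{B'}$. Assume conversely that $R^B\subset R^{B'}$. The regular
module $H$ embeds in a power of $R$, so $H^B\subset H^{B'}$. Now $H^B$ is the
right annihilator of the left ideal $HB^+$, where $B^+=B\cap\ker\varepsilon$.
Hence $HB'^+\subset HB^+$, and so $D^B\subset D^{B'}$. By
Theorem~\ref{galois}, $B'\subset B$.

\emph{The map is onto.} Let $U$ be a free subalgebra containing $A$, and let
$I$ be as in~\ref{legs}. Set $E=\{x\in D\mid I\cdot x=0\}$. We show that
$U=R\cap E$, and that $E$ is an intermediate skew field.
Theorem~\ref{galois} then gives $E=D^B$ for some $B$, so that $U=R^B$.

Take $y\neq0$ in $R\cap E$, and let $a_1$, $a_2$ be given by
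Proposition~\ref{legs}. The relation $(a_1y)a_2=a_1(ya_2)$ takes place in
$U$. By (F5), $a_1U+a_1yU=gU$ for some $g\in U$. Write $a_1=gp$ and $a_1y=gq$,
with $p,q\in U$. Then $q=py$ and $pU+qU=U$, so $1\in pR$. Thus $p$ is a
nonzero scalar, and $y=p^{-1}q\in U$. This proves that $U=R\cap E$.

The annihilator of $U$ in $D\#H$ is a left $D$-subspace, stable under right
multiplication by $A$. By Corollary~\ref{irreducible}, it is $D\otimes I$.
Since $D\#H=\End(D_{D^H})$, the common kernel of these operators is the right
$D^H$-space spanned by $U$. In other words, $E=UD^H$. On the other hand,
$D^H$ commutes with $H$, so $D^HE\subset E$. It follows that
$EE=UD^HE\subset UE\subset E$. So $E$ is a subring of $D$ which contains
$D^H$ and has finite dimension over it, and it is therefore a skew field.
\end{proof}

\section{Examples}
\label{section.examples}

In this section, we transfer some lattices of~\cite{DT} to the free field of
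rank $2$, and we give two examples which are not semisimple.

\subsection{Special case of Kac algebras}
\label{kac}

The coideal subalgebras of~\cite{DT} are self-adjoint by definition. The
following lemma, which is presumably well known, shows that this makes no
difference.

\begin{lem}
In a finite dimensional Kac algebra $H$, every $B\in\lat(H)$ is self-adjoint.
\end{lem}
\begin{proof}
Let $\tr$ be the normalized Haar trace, and let $H$ act on $L^2(H,\tr)$ by
left multiplication. The orthogonal projection $e$ onto the left coideal $B$
is colinear, so $e(h)=h_{(1)}f(h_{(2)})$ for some $f\in H^*$. Let $p$ be the
Jones projection of $H$. The formula for $\Delta(p)$ in~\cite[Section~2]{DT}
says that $\Tr(\phi)=(\dim H)\tr\bigl(S(p_{(1)})\phi(p_{(2)})\bigr)$ for every
operator $\phi$ on $H$. Since $S^2=\id$, we get, for $x\in H$,
$$\Tr(xe)=(\dim H)\tr\bigl(xp_{(2)}S(p_{(1)})\bigr)f(p_{(3)})
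=(\dim H)f(p)\tr(x).$$
In particular $\Tr(bb^*e)=\Tr(b^*be)$. For $b\in B$, we have $be=ebe$, and the
difference of these two traces is $\|(1-e)b^*e\|_2^2$. So $b^*B\subset B$, and
$b^*\in B$.
\end{proof}

\subsection{The Kac--Paljutkin algebra}

Take $k=\C$, let $H$ be the Kac--Paljutkin algebra, of dimension $8$, and let
$V$ be its simple module of dimension $2$. It is inner faithful, since
$V\otimes V$ is the sum of the four characters. With the notations
of~\cite[Section~3]{DT}, the nontrivial coideal subalgebras are $I_0$, $I_1$,
$I_2$, of dimension $2$, and $J_0$, $J_2$, $J_4$, of dimension $4$. The
intermediate skew fields and their ranks are shown in Figure~\ref{figure.KP}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=1.8,yscale=1.15]
\node (D)  at (0,3)  {$D$};
\node (I1) at (-1,2) {$D^{I_1}$};
\node (I0) at (0,2)  {$D^{I_0}$};
\node (I2) at (1,2)  {$D^{I_2}$};
\node (J2) at (-1,1) {$D^{J_2}$};
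\node (J0) at (0,1)  {$D^{J_0}$};
\node (J4) at (1,1)  {$D^{J_4}$};
\node (H)  at (0,0)  {$D^H$};
\draw (D)--(I1) (D)--(I0) (D)--(I2);
\draw (I1)--(J0) (I0)--(J0) (I2)--(J0) (I0)--(J2) (I0)--(J4);
\draw (J2)--(H) (J0)--(H) (J4)--(H);
\node at (2.2,3) {rank $2$};
\node at (2.2,2) {rank $3$};
\node at (2.2,1) {rank $5$};
\node at (2.2,0) {rank $9$};
\end{tikzpicture}
\caption{The intermediate free fields for the Kac--Paljutkin algebra}
\label{figure.KP}
\end{figure}

\subsection{The Kac algebras $K\!D(n)$}

The Kac algebra $K\!D(n)$ is a twist of the group algebra of the dihedral
group of order $4n$. Let $V$ be a faithful representation of dimension $2$ of
this group. Twisting does not change the isomorphism classes of tensor
products, so $V$ is inner faithful over $K\!D(n)$. The invariants form a free
field of rank $4n+1$.

When $n$ is an odd prime, the lattice $\lat(K\!D(n))$ is determined
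in~\cite[Section~6]{DT}. It follows that there are exactly $2n+6$ strictly
intermediate skew fields: three of rank $3$, $n$ of rank $5$, $n$ of rank
$n+1$, and three of rank $2n+1$.

\subsection{Two examples which are not semisimple}

Let $G$ be a finite subgroup of $GL(V)$ whose order is divisible by the
characteristic of $k$. Theorem~\ref{free} applies to $H=kG$, so $D^G$ is a
free field of rank $1+(d-1)|G|$ in the modular case as well.

Let now $k$ be infinite, of characteristic different from $2$, and let $H$ be
Sweedler's algebra. It is generated by a group-like element $g$ and an
element $x$, with $g^2=1$, $x^2=0$, $gx=-xg$ and
$\Delta(x)=x\otimes1+g\otimes x$. Take for $V$ an indecomposable projective
module, so that $d=2$ and $V\otimes V\cong H$. The subspaces
$k\oplus k(x+\lambda g)$, for $\lambda\in k$, are distinct coideal
subalgebras. So the extension $D^H\subset D$, of degree $4$, has infinitely
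many intermediate free fields of rank $3$.

\subsection{Further directions}

The free field is infinite dimensional over its center. Our construction
therefore says nothing on the finer question of~\cite{CE}, which asks for
actions on division algebras of finite degree. Our proofs also use the
linearity of the action throughout. It would be interesting to know for which
nonlinear actions on a free algebra the rank formula of Theorem~\ref{free}
still holds.

\end{document}
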